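\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Functional Linear Regression from Discrete Data:\\
Minimax Rates and Adaptation by Second Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

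\begin{document}
\maketitle

\begin{abstract}
Cai and Li determined the minimax prediction risk in functional linear regression when each of $n$ curves is measured with noise at $m$ points. For eigenvalue decay $\alpha$ and slope smoothness $s$, its order is
\[
 n^{-\frac{2\alpha+2s}{2\alpha+2s+1}}+(nm)^{-\frac{2\alpha+2s}{4\alpha+2s+1}}
\]
under independent random design, and a common equispaced grid adds $m^{-(2\alpha+2s)}+m^{-4\alpha}$. They also showed that both rates are attainable without knowing $\alpha$, $s$ or the eigenvalues.

We give a short, elementary proof of these results. Our estimator is a clipped ratio of sample means, kept on a dyadic block when several independent estimates of the block's energy all exceed the noise level. One argument, based on Chebyshev's inequality, treats both designs. Three of the four terms in the lower bound come from one scalar Gaussian calculation, and the fourth from a pair of parameters with the same law.
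\end{abstract}

\section{Introduction}

In functional linear regression, a scalar response depends on a random curve through an unknown slope function $\beta$. When the curves are recorded only at finitely many points, the data take the form
\[
 Y_i=\langle X_i,\beta\rangle+\varepsilon_i,\qquad
 Z_{ij}=X_i(t_{ij})+\delta_{ij},\qquad i\le n,\quad j\le m .
\]
The points $t_{ij}$ may be drawn afresh for each subject (\emph{independent design}) or lie on one grid (\emph{common design}). For Gaussian curves with a trigonometric eigenbasis, \citet{CL} found the minimax prediction risk under both designs and constructed adaptive estimators attaining it. Table~\ref{tab} lists the terms in their rates.

\begin{table}[h]
\centering
\caption{The four terms, with $\nu=2\alpha+2s$ and $\kappa=4\alpha+2s+1$.}
\label{tab}
\smallskip
\begin{tabular}{lll}
\hline
Term & Present under & Lower bound proved here by\\
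\hline
$n^{-\nu/(\nu+1)}$ & both designs & flipping the sign of a coefficient\\
$(nm)^{-\nu/\kappa}$ & both designs & the same flip\\
$m^{-\nu}$ & common design & the same flip, for $\sin(2\pi mt)$\\
$m^{-4\alpha}$ & common design, unknown eigenvalues & trading variance between aliases\\
\hline
\end{tabular}
\end{table}

Most of their proof concerns adaptation. Estimated eigenvalues are screened against a floor and controlled on an event of high probability, and the noise in each frequency block is given exponential tail bounds. This calls on sub-Weibull concentration, hypercontractivity, Bousquet's inequality, Dudley's bound and the Borell--TIS inequality. Each design has its own analysis.

We prove the same rates, with the same adaptivity and over the same parameter range, without any of these tools. Three observations make this possible.

\emph{Clipping makes screening unnecessary.} A slope coefficient is the ratio of a cross-covariance to an eigenvalue. If the empirical ratio is clipped to a bounded interval, its error is at most a linear function of the two sampling errors, however small the empirical denominator is.

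\emph{Repetition makes concentration unnecessary.} Suppose a block of $p$ coefficients carries noise energy $\tau$ and little signal. The inner product of two independent estimates of the block then fluctuates only on the scale $\tau/\sqrt p$. This margin lets us run the test on $\log_2p$ disjoint subsamples. By Chebyshev's inequality, each run gives a false alarm with probability $O((\log p)^2/p)$. Requiring all runs to agree raises that probability to the power $\log_2p$.

\emph{The lower bound is one-dimensional.} To test the sign of one coefficient, we may reveal all the other scores of the curve. What remains is a regression on a single Gaussian variable, so no Fisher information matrix is needed. The grid term is the special case of a basis function that vanishes on the grid.

The adaptive estimator in the main text is new. For completeness, Appendix~\ref{app:CL} also recovers the bounds for the particular estimators of Cai and Li, using one published tail inequality. Nothing else depends on that appendix.

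\subsection{Related work}

For fully observed curves, optimal rates were obtained by \citet{HH} and \citet{CY12}, and \citet{CJ} studied adaptation in the trigonometric model. \citet{CY11} contrasted the two designs in mean estimation.

For regression with discrete data, \citet{ZYZ} recovered the fully observed rate when $m$ is large, and \citet{Sph} analyzed model selection on a regular grid. \citet{YYa,YYb} obtained the two-term rate under random design without a known eigenbasis, using ridge and principal component estimators. To our knowledge, \citet{CL} contains the only earlier proof covering both designs with adaptation. The rates are theirs. We also take from them the per-subject statistics $W_r$ and $L_r$ below, the use of dyadic blocks, and the mechanism behind $m^{-4\alpha}$.

Our other ingredients have classical sources. Keeping a block according to an estimate of its energy goes back to \citet{EP}; see also \citet{HKP} and \citet{Cai99}. Sample splitting for quadratic functionals appears in \citet{BR}. Amplifying a Chebyshev bound by repetition is the idea behind the median of means \citep{NY}. The hypercube argument is Assouad's \citep[see][]{Tsy}, and \citet{BPRR} use a sine that vanishes on the grid in a lower bound for principal components.

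\subsection{Organization of the paper}

Section~\ref{sec:setup} fixes the model. Sections~\ref{sec:ind} and~\ref{sec:com} state the results for the two designs, numbered as in \citet{CL}, and Section~\ref{sec:disc} comments on their scope. The proofs are in Appendices~\ref{app:mom} (moments and oracle bounds), \ref{app:adapt} (adaptation) and~\ref{app:low} (lower bounds).

Throughout, $(\alpha,s)$ ranges over a fixed compact subset $\mathcal K$ of $\{\alpha>1/2,\ s\ge0\}$. The constants in $\lesssim$ and $\asymp$ may depend on $\mathcal K$, on $c_\lambda,C_\lambda,R_0,\sigma_\varepsilon,\sigma_\delta$, and on the fixed constants in an estimator's definition, but on nothing else. We write $\wedge$ for minimum and $\vee$ for maximum.

\section{Problem Formulation}\label{sec:setup}

On $[0,1]$ let $e_0=1$, $e_r(t)=\sqrt2\cos(2\pi rt)$ and $e_{-r}(t)=\sqrt2\sin(2\pi rt)$ for $r\ge1$. The curve is the continuous Gaussian process $X=\sum_{r\in\Z}x_re_r$, with independent scores $x_r\sim N(0,\lambda_r)$. The slope is $\beta=\sum_r\theta_re_r$. Dropping the subject index, we observe $n$ independent copies of $(Y,(t_j,Z_j)_{j\le m})$, where
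\[
 Y=\sum_r\theta_rx_r+\varepsilon,\qquad Z_j=X(t_j)+\delta_j .
\]
The errors $\varepsilon\sim N(0,\sigma_\varepsilon^2)$ and $\delta_j\sim N(0,\sigma_\delta^2)$ have positive variances. The curve, the errors and the design points are mutually independent.

The prediction loss of $\hat\beta=\sum_r\hat\theta_re_r$ is $\cR(\hat\beta)=\sum_r\lambda_r(\hat\theta_r-\theta_r)^2$. For fixed $0<c_\lambda<C_\lambda$ and $R_0>0$, the parameter classes are
\[
 \cL_\alpha=\{\lambda: c_\lambda\le(1+|r|)^{2\alpha}\lambda_r\le C_\lambda\text{ for all }r\},\qquad
 \Theta_s=\Big\{\theta:\sum_r(1+|r|)^{2s}\theta_r^2\le R_0^2\Big\}.
\]
Suprema over $\lambda$ and $\theta$ refer to these classes. Put
\[
 \nu=2\alpha+2s,\qquad \kappa=4\alpha+2s+1,\qquad
 \rho=n^{-\frac{\nu}{\nu+1}}+(nm)^{-\frac{\nu}{\kappa}},\qquad
 d_*=n^{\frac1{\nu+1}}\wedge(nm)^{\frac1\kappa}.
\]
Directly from the definitions,
\begin{equation}\label{eq:basic}
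 \frac{d_*}{n}+\frac{d_*^{2\alpha+1}}{nm}\lesssim d_*^{-\nu}\asymp\rho,
 \qquad\quad
 \sum_{1+|r|\ge d}\lambda_r\theta_r^2\lesssim d^{-\nu}\quad(d>0).
\end{equation}
From each subject we compute
\[
 \bar Z_r=\frac1m\sum_{j=1}^mZ_je_r(t_j),\qquad W_r=Y\bar Z_r,
\]
and $\hat\gamma_r$ denotes the average of $W_r$ over the subjects.

\section{Independent Design}\label{sec:ind}

\begin{assumption}\label{as:ind}
The design points are independent and uniform on $[0,1]$.
\end{assumption}

\subsection{Oracle Estimator}

If $\lambda$ is known, one can use $\tilde\beta_d=\sum_{|r|\le d}\lambda_r^{-1}\hat\gamma_re_r$.

\begin{theorem}\label{th:io}
Under Assumption~\ref{as:ind}, for $d\ge1$,
\[
 \sup_{\lambda,\theta}\E\cR(\tilde\beta_d)\lesssim\frac dn+\frac{d^{2\alpha+1}}{nm}+d^{-\nu}.
\]
For $d\asymp d_*$ this is $O(\rho)$.
\end{theorem}

\subsection{Lower Bound}

\begin{theorem}\label{th:il}
Under Assumption~\ref{as:ind}, $\inf_{\hat\beta}\sup_\theta\E\cR(\hat\beta)\gtrsim\rho$ for every fixed $\lambda\in\cL_\alpha$.
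\end{theorem}

\subsection{Adaptive Estimator}\label{sec:est}

Let $m\ge2$, and split $\{1,\dots,m\}$ into sets $J_1,J_2$ of sizes $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$. For each subject put
\begin{equation}\label{eq:Lind}
 L_r=U_r^{(1)}U_r^{(2)},\qquad U_r^{(a)}=\frac1{|J_a|}\sum_{j\in J_a}Z_je_r(t_j),
\end{equation}
and let $\hat\lambda_r$ be the average of $L_r$ over all subjects. Fix $R\ge R_0$. Let $\check\theta_r$ be the point of $[-R,R]$ closest to $\hat\gamma_r/\hat\lambda_r$, with $\check\theta_r=0$ if $\hat\lambda_r=0$.

The blocks are $B_1=\{-1,0,1\}$ and $B_k=\{r:2^{k-1}\le|r|<2^k\}$ for $k\ge2$. Call $B_k$ \emph{active} if $2^k\le D$, where in this section $D=n$. For each active block, fix $2k$ disjoint groups $G_1,G_1',\dots,G_k,G_k'$ of $\lfloor n/(2k)\rfloor$ subjects each. Write $W_r(G)$ and $L_r(G)$ for averages over a group $G$, and set
\begin{equation}\label{eq:T}
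 T_{kj}=\sum_{r\in B_k}W_r(G_j)W_r(G_j')-\frac1n\sum_{r\in B_k}\Big(L_r(G_j)+\frac1m\Big),\qquad j=1,\dots,k.
\end{equation}
The first sum estimates the energy of the block, and the second term estimates its noise level. We \emph{keep} an active block if $T_{k1},\dots,T_{kk}$ are all positive, and \emph{drop} it otherwise. The estimator is
\begin{equation}\label{eq:est}
 \hat\beta=\sum_{B_k\text{ kept}}\ \sum_{r\in B_k}\check\theta_re_r .
\end{equation}
Its only input besides the data is $R$.

\begin{theorem}\label{th:ia}
Under Assumption~\ref{as:ind}, for all $n\ge1$ and $m\ge2$, the estimator \eqref{eq:est} satisfies $\sup_{\lambda,\theta}\E\cR(\hat\beta)\lesssim\rho$, uniformly over $(\alpha,s)\in\mathcal K$.
\end{theorem}

\subsection{Discussion}

Theorems~\ref{th:il} and~\ref{th:ia} give the first main result of \citet{CL}.

\begin{corollary}\label{cor:i}
Under Assumption~\ref{as:ind}, for all $n\ge1$ and $m\ge2$,
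\[
 \inf_{\hat\beta}\sup_{\lambda,\theta}\E\cR(\hat\beta)\asymp
 n^{-\frac{2\alpha+2s}{2\alpha+2s+1}}+(nm)^{-\frac{2\alpha+2s}{4\alpha+2s+1}}.
\]
\end{corollary}

The condition $m\ge2$ is implicit in their work, which also splits each curve in two. It cannot be removed (Remark~\ref{rem}).

\section{Common Design}\label{sec:com}

\begin{assumption}\label{as:com}
Every subject is measured at $t_j=(j-1)/m$, $j=1,\dots,m$.
\end{assumption}

\subsection{Oracle Estimator}

The estimator $\tilde\beta_d$ is unchanged, but aliasing now gives it a bias.

\begin{theorem}\label{th:co}
Under Assumption~\ref{as:com}, for real $d\in[1/4,m/4]$,
\[
 \sup_{\lambda,\theta}\E\cR(\tilde\beta_d)\lesssim\frac dn+\frac{d^{2\alpha+1}}{nm}+d^{-\nu}+m^{-\nu}.
\]
For $d\asymp d_*\wedge m$ this is $O(\rho+m^{-\nu})$.
\end{theorem}

\subsection{Lower Bound}

\begin{theorem}\label{th:cl}
Under Assumption~\ref{as:com}, $\inf_{\hat\beta}\sup_\theta\E\cR(\hat\beta)\gtrsim\rho+m^{-\nu}$ for every fixed $\lambda\in\cL_\alpha$. Moreover,
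\[
 \inf_{\hat\beta}\sup_{\lambda,\theta}\E\cR(\hat\beta)\gtrsim\rho+m^{-\nu}+m^{-4\alpha}.
\]
\end{theorem}

\subsection{Adaptive Estimator}

We use \eqref{eq:est} with two changes:
\begin{equation}\label{eq:Lcom}
 L_r=\bar Z_r^2-\bar Z_H^2\quad\text{with }H=\lfloor(m-1)/2\rfloor,
 \qquad\text{and}\qquad D=n\wedge c_0m .
\end{equation}
Like the band constant of \citet{CL}, the number $c_0\in(0,1/2]$ is small enough in terms of $c_\lambda$, $C_\lambda$ and $\mathcal K$ only.

\begin{theorem}\label{th:ca}
Under Assumption~\ref{as:com}, for all $n,m\ge1$, this estimator satisfies $\sup_{\lambda,\theta}\E\cR(\hat\beta)\lesssim\rho+m^{-\nu}+m^{-4\alpha}$, uniformly over $(\alpha,s)\in\mathcal K$.
\end{theorem}

\subsection{Discussion}

The three theorems of this section give the second main result of \citet{CL}.

\begin{corollary}\label{cor:c}
Under Assumption~\ref{as:com}, for all $n,m\ge1$,
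\[
 \inf_{\hat\beta}\sup_{\lambda,\theta}\E\cR(\hat\beta)\asymp
 n^{-\frac{2\alpha+2s}{2\alpha+2s+1}}+(nm)^{-\frac{2\alpha+2s}{4\alpha+2s+1}}+m^{-(2\alpha+2s)}+m^{-4\alpha}.
\]
If $\lambda$ is fixed and known, the minimax risk has the order of the first three terms.
\end{corollary}

\section{Discussion and Future Directions}\label{sec:disc}

The adaptive bound uses the model only through the means and variances of $W_r$ and $L_r$. It therefore extends to non-Gaussian curves and errors whenever condition \eqref{eq:M} below holds. The estimator was designed for ease of proof, and we have not studied its numerical performance. As in \citet{CL}, the eigenbasis and an upper bound on $R_0$ are taken as known. It would be interesting to see whether the repeated test also gives adaptation in the settings of \citet{YYa,YYb}, where the eigenbasis is unknown.

\appendix

\section{Moment Bounds and Oracle Upper Bounds}\label{app:mom}

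Write
\[
 v_r=\lambda_r+\frac1m,\qquad w_r=\E W_r,\qquad \mu_r=\E L_r,\qquad b_r=w_r-\mu_r\theta_r .
\]
We say that \eqref{eq:M} holds on $I\subset\Z$ if, for all $r\in I$ and all finitely supported $(u_r)_{r\in I}$,
\begin{equation}\label{eq:M}
 \mu_r\asymp\lambda_r,\qquad \Var L_r\lesssim v_r^2,\qquad
 \Var\Big(\sum_ru_rW_r\Big)\lesssim\sum_ru_r^2v_r. \tag{M}
\end{equation}
Given the design, $(Y,Z_1,\dots,Z_m)$ is a centered Gaussian vector, and $\Var Y\lesssim1$ does not depend on the design. Applying Cauchy--Schwarz conditionally, we get under either design
\begin{equation}\label{eq:gauss}
 \E\Big(\sum_ru_rW_r\Big)^2\le3\Var(Y)\,\E\Big(\sum_ru_r\bar Z_r\Big)^2 .
\end{equation}

\begin{lemma}\label{lem:ind}
Under Assumption~\ref{as:ind}, $w_r=\lambda_r\theta_r$ and the third bound in \eqref{eq:M} holds on $\Z$. For $m\ge2$ and $L_r$ as in \eqref{eq:Lind}, all of \eqref{eq:M} holds on $\Z$, with $\mu_r=\lambda_r$ and $b_r=0$.
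\end{lemma}

\begin{proof}
Let $f=\sum_ru_re_r$. Given $(X,\varepsilon)$, the variables $Z_jf(t_j)$ are i.i.d.\ with mean $\langle X,f\rangle$. Hence $w_r=\E[Yx_r]=\lambda_r\theta_r$, and the average $U$ of these variables over $j\in J$ satisfies
\begin{equation}\label{eq:U}
 \E[U^2\mid X]\le\langle X,f\rangle^2+\frac1{|J|}\int_0^1(X(t)^2+\sigma_\delta^2)f(t)^2\,dt .
\end{equation}
Take $|J|=m$. Since $\E X(t)^2\le2\sum_q\lambda_q\lesssim1$, we get $\E U^2\lesssim\sum_ru_r^2v_r$, and \eqref{eq:gauss} gives the third bound.

The two factors of $L_r$ are independent given $X$, so $\mu_r=\E x_r^2=\lambda_r$. By \eqref{eq:U} with $f=e_r$ and $|J_a|\asymp m$,
\[
 \E L_r^2\lesssim\E\Big(x_r^2+\frac{\sum_qx_q^2+\sigma_\delta^2}{m}\Big)^2\lesssim v_r^2 .
\]
The last step is Minkowski's inequality with $(\E x_q^4)^{1/2}=\sqrt3\,\lambda_q$.
\end{proof}

\begin{lemma}\label{lem:com}
Let Assumption~\ref{as:com} hold, and let $L_r$ be as in \eqref{eq:Lcom}.

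\textup{(a)} The third bound in \eqref{eq:M} holds on $\{|r|<m/2\}$, and $\sum_{|r|<m/2}(w_r-\lambda_r\theta_r)^2/\lambda_r\lesssim m^{-\nu}$.

\textup{(b)} For small $c_0$, \eqref{eq:M} holds on $I=\{r:1+|r|\le c_0m\}$, and $\sum_{r\in I}b_r^2/\lambda_r\lesssim m^{-\nu}+m^{-4\alpha}$.
\end{lemma}

\begin{proof}
For the inner product $m^{-1}\sum_jf(t_j)g(t_j)$, the functions $e_r$ with $|r|<m/2$ are orthonormal. When $m$ is even, they are also orthogonal to $e_{\pm m/2}$. By periodicity, each $e_q$ with $|q|>m/2$ agrees on the grid with $\omega_qe_{q'}$, where $|\omega_q|\le\sqrt2$, $|q'|\le m/2$ and $q'\equiv\pm q\pmod m$. The sets $\cA_r=\{q:|q|>m/2,\ q'=r\}$ are disjoint, and for $|r|<m/2$,
\[
 \bar Z_r=x_r+\sum_{q\in\cA_r}\omega_qx_q+\bar\delta_r,
\]
where the $\bar\delta_r$ are i.i.d.\ $N(0,\sigma_\delta^2/m)$. These $\bar Z_r$ are therefore independent Gaussians with variances $\lambda_r+a_r+\sigma_\delta^2/m$, where $a_r=\sum_{q\in\cA_r}\omega_q^2\lambda_q$. Every $q\in\cA_r$ has $|q|=jm\pm|r|\ge jm/2$ for some $j\ge1$, so
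\[
 a_r\lesssim\sum_{j\ge1}(jm)^{-2\alpha}\lesssim m^{-2\alpha}\lesssim\lambda_r .
\]

(a) We have $\Var\bar Z_r\lesssim v_r$, so \eqref{eq:gauss} gives the third bound. By Cauchy--Schwarz,
\[
 \frac{(w_r-\lambda_r\theta_r)^2}{\lambda_r}
 =\frac1{\lambda_r}\Big(\sum_{q\in\cA_r}\omega_q\lambda_q\theta_q\Big)^2
 \le\frac{a_r}{\lambda_r}\sum_{q\in\cA_r}\lambda_q\theta_q^2 .
\]
Sum over $r$, using disjointness and \eqref{eq:basic}.

(b) Since $1+H\ge m/2$, we have $|\mu_r-\lambda_r|=|a_r-\lambda_H-a_H|\le Cm^{-2\alpha}$. On $I$ we have $\lambda_r\ge(c_\lambda/c_0)m^{-2\alpha}$, so $\mu_r\asymp\lambda_r$ once $c_0\le c_\lambda/(2C)$. Next, $\Var\bar Z_H\lesssim1/m$, so Gaussian fourth moments give $\E L_r^2\lesssim v_r^2$. Finally, $b_r=(w_r-\lambda_r\theta_r)+(\lambda_r-\mu_r)\theta_r$. The first term is covered by (a). For the second,
\[
 \sum_{r\in I}\frac{(\lambda_r-\mu_r)^2\theta_r^2}{\lambda_r}
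 \lesssim m^{-4\alpha}\max_{r\in I}(1+|r|)^{2\alpha-2s}
 \le m^{-4\alpha}+m^{-\nu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:io} and~\ref{th:co}]
The risk of $\tilde\beta_d$ equals
\[
 \sum_{|r|\le d}\frac{n^{-1}\Var W_r+(w_r-\lambda_r\theta_r)^2}{\lambda_r}+\sum_{|r|>d}\lambda_r\theta_r^2 .
\]
Apply Lemma~\ref{lem:ind} or Lemma~\ref{lem:com}(a), together with \eqref{eq:basic}.
\end{proof}

\section{Adaptive Upper Bounds Under Both Designs}\label{app:adapt}

\begin{proposition}\label{prop:main}
Suppose that $D\le n$ and that \eqref{eq:M} holds on the union $I$ of the active blocks. Then the estimator \eqref{eq:est} satisfies
\[
 \E\cR(\hat\beta)\lesssim\rho+D^{-\nu}+\sum_{r\in I}b_r^2/\lambda_r .
\]
\end{proposition}

Since $n^{-\nu}\le\rho$, Theorems~\ref{th:ia} and~\ref{th:ca} follow from this proposition by Lemmas~\ref{lem:ind} and~\ref{lem:com}(b).

\begin{proof}
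Fix an active block $B=B_k$, and put $p=2^k$ and $v=p^{-2\alpha}+1/m$. Then $|B|\asymp p$, and on $B$ we have $\lambda_r\asymp\mu_r\asymp p^{-2\alpha}$ and $v_r\asymp v$. Define
\begin{gather*}
 S=\sum_{r\in B}w_r^2,\qquad
 \tau=\frac1n\sum_{r\in B}\Big(\mu_r+\frac1m\Big)\asymp\frac{pv}n,\qquad
 V_k=p^{2\alpha}\tau\asymp\frac pn+\frac{p^{2\alpha+1}}{nm},\\
 Q_k=\sum_{r\in B}\lambda_r\theta_r^2\lesssim p^{-\nu},\qquad
 \Delta_k=\sum_{r\in B}\frac{b_r^2}{\lambda_r}.
\end{gather*}

\medskip\noindent\textbf{Step 1: the clipped ratio.}
Clipping is a contraction that fixes $\theta_r$. Hence $|\hat\lambda_r|\,|\check\theta_r-\theta_r|\le|\hat\gamma_r-\hat\lambda_r\theta_r|$, also when $\hat\lambda_r=0$. Since $|\check\theta_r-\theta_r|\le2R$, it follows that
\[
 \mu_r|\check\theta_r-\theta_r|
 \le|\hat\gamma_r-\hat\lambda_r\theta_r|+2R|\hat\lambda_r-\mu_r|
 \le|b_r|+|\hat\gamma_r-w_r|+3R|\hat\lambda_r-\mu_r| .
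\]
Square and take expectations. By \eqref{eq:M} and $v\lesssim1$,
\begin{equation}\label{eq:ratio}
 \E\sum_{r\in B}\lambda_r(\check\theta_r-\theta_r)^2\lesssim V_k+\Delta_k .
\end{equation}

\medskip\noindent\textbf{Step 2: the test.}
The variables $T_{k1},\dots,T_{kk}$ are i.i.d.\ with mean $S-\tau$. Since $2k\le p\le n$, the groups have size $N\ge n/(4k)$.

The first sum in \eqref{eq:T} is the inner product of two independent vectors with mean $w=(w_r)_{r\in B}$ and a common covariance matrix $\Gamma$. By \eqref{eq:M}, $\|\Gamma\|_{\mathrm{op}}\lesssim v/N\lesssim k\tau/p$. The variance of this inner product is thus
\[
 2w^\top\Gamma w+\tr\Gamma^2\lesssim\frac{k\tau S}p+\frac{k^2\tau^2}p .
\]
By Minkowski's inequality, the second term in \eqref{eq:T} has standard deviation $\lesssim pv/(n\sqrt N)$. Its variance is therefore $\lesssim\tau^2/N\lesssim k\tau^2/p$. Altogether,
\[
 \Var T_{kj}\lesssim\frac{k^2}p\,\tau\,(S\vee\tau).
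\]
If $S\ge2\tau$ or $S\le\tau/2$, then $|S-\tau|\ge(S\vee\tau)/2$. In these cases Chebyshev's inequality shows that $T_{kj}$ fails to have the sign of $S-\tau$ with probability at most
\[
 C\,\frac{k^2}{2^k}\cdot\frac{\tau}{S\vee\tau}.
\]
We deduce that
\begin{equation}\label{eq:test}
 S\Pr(\text{drop})\lesssim\tau\quad\text{always},\qquad\quad
 \Pr(\text{keep})\lesssim p^{-\nu}\quad\text{if }S\le\tau/2 .
\end{equation}
The first bound is trivial for $S<2\tau$. For $S\ge2\tau$, it follows from a union bound over $j$ and $k^32^{-k}\le4$. For the second, independence gives $\Pr(\text{keep})\le(Ck^22^{-k})^k$, and $Ck^22^{-k}\le2^{-\nu}$ for all $k$ larger than a constant.

\medskip\noindent\textbf{Step 3: summation.}
Let $\cR_k$ be the expected loss on $B$. The identity $w_r=\mu_r\theta_r+b_r$ gives
\[
 Q_k\lesssim p^{2\alpha}S+\Delta_k,\qquad p^{2\alpha}S\lesssim Q_k+\Delta_k .
\]
By \eqref{eq:ratio} and the first bound in \eqref{eq:test},
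\[
 \cR_k\lesssim V_k+\Delta_k+Q_k\Pr(\text{drop})\lesssim V_k+\Delta_k .
\]
If $S>\tau/2$, then $V_k\le2p^{2\alpha}S\lesssim p^{-\nu}+\Delta_k$. If $S\le\tau/2$, the second bound in \eqref{eq:test} gives
\[
 \cR_k\le Q_k+4R^2\Big(\sum_{r\in B}\lambda_r\Big)\Pr(\text{keep})\lesssim p^{-\nu}.
\]
In both cases,
\[
 \cR_k\lesssim(V_k\wedge2^{-\nu k})+\Delta_k .
\]
Use $V_k$ when $2^k\le d_*$ and $2^{-\nu k}$ otherwise. By \eqref{eq:basic}, the two geometric sums are $O(\rho)$. Every frequency outside $I$ has $1+|r|>D/2$, so these frequencies contribute $O(D^{-\nu})$.
\end{proof}

\section{Lower Bounds Under Both Designs}\label{app:low}

Let $P_\pm$ be two laws for the data, $a_\pm$ two numbers and $T$ any statistic. Integrating $(T-a_+)^2+(T-a_-)^2\ge(a_+-a_-)^2/2$ against $P_+\wedge P_-$ gives
\begin{equation}\label{eq:two}
 \E_+(T-a_+)^2+\E_-(T-a_-)^2\ge\tfrac12(a_+-a_-)^2\big(1-\mathrm{TV}(P_+,P_-)\big).
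\end{equation}

\begin{lemma}\label{lem:flip}
Fix $\lambda$ and either design. Let $B\subset\Z$ be finite, and let $a>0$ satisfy $a^2\sum_{r\in B}(1+|r|)^{2s}\le R_0^2$. Suppose that for each $r\in B$,
\[
 \sum_{j=1}^me_r(t_j)^2\le M\ \text{ almost surely},\qquad
 na^2\Big(\lambda_r\wedge\frac{M\lambda_r^2}{\sigma_\delta^2}\Big)\le\frac{\sigma_\varepsilon^2}4 .
\]
Then $\inf_{\hat\beta}\sup_\theta\E\cR(\hat\beta)\ge\frac12a^2\sum_{r\in B}\lambda_r$.
\end{lemma}

\begin{proof}
The vectors $\theta$ with entries $\pm a$ on $B$ and $0$ elsewhere lie in $\Theta_s$. Take two of them that differ only at $r$. To bound the Kullback--Leibler divergence between their laws, we may also reveal the scores $x_q$, $q\ne r$, of every subject.

For one subject, let $\mathcal F$ consist of these scores, the $t_j$ and the $Z_j$. Its law does not depend on $\theta$. It carries the same information about $x_r$ as the vectors $\varphi=(e_r(t_j))_j$ and $x_r\varphi+(\delta_j)_j$. Hence $x_r\mid\mathcal F\sim N(\hat x,\varsigma^2)$, where $\hat x$ and $\varsigma$ do not depend on $\theta$ and
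\[
 \E\hat x^2=\E\frac{\lambda_r^2\|\varphi\|^2}{\lambda_r\|\varphi\|^2+\sigma_\delta^2}
 \le\lambda_r\wedge\frac{M\lambda_r^2}{\sigma_\delta^2}.
\]
Given $\mathcal F$, the two laws of $Y$ are normal with the same variance $\sigma_\varepsilon^2+a^2\varsigma^2$, and their means differ by $2a\hat x$. The divergence for $n$ subjects is therefore at most $2na^2\E\hat x^2/\sigma_\varepsilon^2\le1/2$, and Pinsker's inequality gives $\mathrm{TV}\le1/2$.

By \eqref{eq:two}, the average of $\E(\hat\theta_r-\theta_r)^2$ over the pair is at least $a^2/2$. Average over the remaining signs, multiply by $\lambda_r$, and sum over $r\in B$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:il} and~\ref{th:cl}]
It suffices to obtain $\rho$, $m^{-\nu}$ and $m^{-4\alpha}$ separately.

\medskip\noindent\textbf{The term $\rho$, under either design.}
Take $p=\lceil d_*\rceil$, $B=\{p,\dots,2p-1\}$, $M=2m$ and $a^2=cp^{-2s-1}$. For $r\in B$,
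\[
 na^2(\lambda_r\wedge m\lambda_r^2)\lesssim c\,\big(np^{-\nu-1}\wedge nm\,p^{-\kappa}\big)\le c .
\]
So Lemma~\ref{lem:flip} applies when $c$ is a small constant. It gives a lower bound of order $p^{-\nu}\asymp\rho$.

\medskip\noindent\textbf{The term $m^{-\nu}$.}
The function $e_{-m}(t)=\sqrt2\sin(2\pi mt)$ vanishes on the common grid. Apply Lemma~\ref{lem:flip} with $B=\{-m\}$, $M=0$ and $a=R_0(1+m)^{-s}$.

\medskip\noindent\textbf{The term $m^{-4\alpha}$.}
We use a symmetric version of the construction of \citet{CL}. Put
\[
 \bar\lambda_r=\tfrac12(c_\lambda+C_\lambda)(1+|r|)^{-2\alpha},\qquad
 h_0=\tfrac12(C_\lambda-c_\lambda)(m+2)^{-2\alpha}.
\]
For $h\in\{h_0,-h_0\}$, set
\[
 \lambda_{\pm1}=\bar\lambda_1\pm h,\qquad
 \lambda_{\pm(m+1)}=\bar\lambda_{m+1}\mp h,\qquad
 \theta_{\pm1}=\eta/\lambda_{\pm1},
\]
with $\lambda_r=\bar\lambda_r$ and $\theta_r=0$ for the remaining entries. Then $\lambda\in\cL_\alpha$, and $\theta\in\Theta_s$ for a small constant $\eta>0$.

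On the grid $e_{\pm(m+1)}=e_{\pm1}$, so $\Cov(Z_j,Z_{j'})$ does not depend on $h$. Neither does $\Cov(Y,Z_j)=\eta\{e_1(t_j)+e_{-1}(t_j)\}$. Finally,
\[
 \Var Y=\sigma_\varepsilon^2+\frac{\eta^2}{\bar\lambda_1+h}+\frac{\eta^2}{\bar\lambda_1-h}
\]
is even in $h$. The data are centered Gaussian, so their law is the same for $h_0$ and $-h_0$. The two values of $\theta_1$ differ by $2\eta h_0/(\bar\lambda_1^2-h_0^2)\gtrsim m^{-2\alpha}$, and $\lambda_1\gtrsim1$ in both cases. Now apply \eqref{eq:two} with $\mathrm{TV}=0$.
\end{proof}

\begin{remark}\label{rem}
Under independent design with $m=1$ and unknown $\lambda$, the minimax risk does not tend to zero. For small fixed $h$ and $\eta$, modify $\bar\lambda$ by setting $\lambda_{\pm1}=\bar\lambda_1+h$ and $\lambda_{\pm2}=\bar\lambda_2-h$. Let $\theta$ be supported on $r\in\{1,2\}$, with $\lambda_r\theta_r=\eta(\bar\lambda_r^2-h^2)^{1/2}$. Replacing $h$ by $-h$ changes $\theta_1$. It preserves $\Var X(t)$, $\Cov(Y,X(t))$ and $\Var Y$, and hence the law of the data.
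\end{remark}

\section{The Estimators of Cai and Li}\label{app:CL}

The results above are now proved. Here we check that the same argument covers the original adaptive estimators, which are defined as follows.

Split the subjects into two groups of sizes $n_\gamma\asymp n_\lambda\asymp n$. Compute $\hat\gamma_r$ on the first and $\hat\lambda_r$ on the second. In \eqref{eq:Lind}, any split with $|J_a|\asymp m$ is allowed. The blocks are $\{0,\pm1\}$ for $k=0$ and $\{r:2^{k-1}<|r|\le2^k\}$ for $k\ge1$, and they are active when $2^k\le D$. The band $D$ and the floor $\zeta$ are
\begin{align*}
 D&=C_L\big(n^{1/2}\wedge(nm)^{1/3}\big),& \zeta&=M_0m^{-1}\sqrt{\log(nm)/n_\lambda}&&\text{(independent design)},\\
 D&=n\wedge c_Lm,& \zeta&=M_0\big(m^{-1}\sqrt{\ell/n_\lambda}+\ell/n_\lambda\big)&&\text{(common design)},
\end{align*}
where $\ell=\log\big(n(2^{\lfloor\log_2D\rfloor}+1)\big)$. An active block $B$ is kept if
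\begin{equation}\label{eq:CL}
 \min_{r\in B}\hat\lambda_r\ge2\zeta\qquad\text{and}\qquad
 \sum_{r\in B}\frac{\hat\gamma_r^2}{\hat\lambda_r}\ge\frac{C_V}n\sum_{r\in B}\Big(1+\frac1{m\hat\lambda_r}\Big).
\end{equation}
On a kept block, the estimate is $(\hat\gamma_r/\hat\lambda_r)_{r\in B}$ projected onto the Euclidean ball of radius $R$. All other coefficients are zero.

\begin{proposition}
For any fixed $C_L>0$, sufficiently large $M_0$ and $C_V$, and $0<c_L\le c_0/2$, these estimators satisfy the bounds of Theorems~\ref{th:ia} and~\ref{th:ca}.
\end{proposition}

We use the Fuk--Nagaev inequality of \citet[Theorem~4 in the arXiv version]{EL}. For independent centered vectors $\xi_1,\dots,\xi_N\in\mathbb R^q$ and $t>0$, it gives
\[
 \Pr\Big\{\Big\|\sum_i\xi_i\Big\|\ge2\E\Big\|\sum_i\xi_i\Big\|+t\Big\}
 \le e^{-t^2/(3\Lambda)}+Ct^{-4}\sum_i\E\|\xi_i\|^4,
\]
where $\Lambda=\sup_{\|u\|\le1}\sum_i\E\langle u,\xi_i\rangle^2$ and $C$ is absolute. Suppose that $\Cov(\xi_i)\preceq\sigma^2\mathrm{Id}$ and $\E\|\xi_i\|^4\le q^2\sigma^4$. Taking $t=\sigma\sqrt{3Nx}$ yields
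\begin{equation}\label{eq:FN}
 \Pr\Big\{\Big\|\frac1N\sum_i\xi_i\Big\|>4\sigma\sqrt{x/N}\Big\}\le e^{-x}+\frac CN\qquad(x\ge q).
\end{equation}

\begin{proof}
Fix an active block and keep the notation of Appendix~\ref{app:adapt}. The loss on the block is always $O(p^{-2\alpha})$. So we may assume that $n$ is large. We may also ignore on each block an event of probability $O(p/n)$, since $\sum_k2^{(1-2\alpha)k}/n\lesssim\rho$.

\medskip\noindent\textbf{Fourth moments.}
We have $\E W_r^4\lesssim v^2$ and $\E L_r^4\lesssim v^4$. By Cauchy--Schwarz, it suffices to check that $\bar Z_r$, and $\bar Z_H$ or $U_r^{(a)}$ as appropriate, have eighth moments $O(v^4)$. On the grid these variables are Gaussian. Under independent design, given $X$, each of $\bar Z_r-x_r$ and $U_r^{(a)}-x_r$ is an average of $\asymp m$ centered i.i.d.\ terms. Expanding the eighth power bounds its expectation by $Cm^{-4}\E Z_1^8\lesssim m^{-4}$.

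\medskip\noindent\textbf{The floor.}
Under both designs,
\[
 M_0m^{-1}\sqrt{\frac{\log n}n}\le\zeta\lesssim\sqrt{\frac{\log(nm)}{nm}}+\frac{\log n}n\lesssim d_*^{-2\alpha},
\]
where the last step uses $\kappa\ge4\alpha+1$ and $\nu\ge2\alpha$. Apply \eqref{eq:FN} to each $\hat\lambda_r$, with $q=1$, $\sigma\asymp v$ and $x=\log n$. For large $M_0$, outside an event of probability $O(p/n)$,
\[
 |\hat\lambda_r-\mu_r|\le\tfrac12(\mu_r\vee\zeta)\qquad\text{for all }r\in B .
\]
Suppose this holds. If the first condition in \eqref{eq:CL} fails, then some $\mu_r<4\zeta$, so $p\gtrsim d_*$. Dropping such blocks costs $O(d_*^{-\nu})$ in total. If the condition holds, then every $\mu_r\ge\zeta$, so $\mu_r/2\le\hat\lambda_r\le3\mu_r/2$ on $B$. Call this last case $\mathcal H$.

\medskip\noindent\textbf{The energy test.}
Projection is a contraction. So on $\mathcal H$ the loss of a kept block is $\lesssim\sum_{r\in B}(\hat\gamma_r-\hat\lambda_r\theta_r)^2/\lambda_r$, which has expectation $O(V_k+\Delta_k)$. This replaces \eqref{eq:ratio}.

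Write $\hat\gamma=(\hat\gamma_r)_{r\in B}$. On $\mathcal H$, the two sides of the second condition in \eqref{eq:CL} have orders $p^{2\alpha}\|\hat\gamma\|^2$ and $C_Vp^{2\alpha}\tau$. Dropping the block therefore forces $S\lesssim\tau+\|\hat\gamma-w\|^2$, whence $S\Pr(\text{drop},\mathcal H)\lesssim\tau$. If $S\le\tau/2$, keeping it forces $\|\hat\gamma-w\|^2\ge(cC_V-\frac12)\tau$, with $c>0$ independent of $C_V$. For large $C_V$, \eqref{eq:FN} with $x=q=|B|$ and $\sigma^2\asymp v$ bounds the probability of this by $e^{-p}+O(1/n)$. The term $O(1/n)$ may be ignored, so these two bounds replace \eqref{eq:test}.

Step~3 of Appendix~\ref{app:adapt} now applies to the loss on $\mathcal H$. The inactive frequencies contribute $O(D^{-\nu})$, which is $O(\rho)$ under independent design and $O(\rho+m^{-\nu})$ under common design.
\end{proof}

\end{document}
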